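\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{Construction of Regular QC LDPC Codes With Girth Beyond Gallager's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallager showed in 1963 that $(d_v,d_c)$-regular low-density parity-check (LDPC) codes of length $N$ can have girth about $2\log N/\log((d_v-1)(d_c-1))$. Algebraic graphs exceed this bound when the two weights are close, but they fall below it for $(3,6)$-regular codes and for high-rate codes. In this paper, regular quasi-cyclic (QC) LDPC codes are constructed whose girth exceeds Gallager's bound by a factor of $1.24$ for $(d_v,d_c)=(3,6)$, by a factor of $3/2$ for $(3,9)$, and by a factor tending to $9/8$ for any fixed column-weight as the row-weight grows. The length needed for a given girth is thus reduced by a fixed power. Together with known graphs, the construction exceeds Gallager's bound for all pairs $3\le d_v<d_c$ with three exceptions. It also gives, for every $r\ge3$, $r$-uniform hypergraphs on $n$ vertices with girth at least $g$ and $\Omega(n^{1+9/(8g-9)})$ edges. This improves the exponent $1+1/(g-2)$ of the probabilistic method for every $g\ge10$. The codes come from unitary $3\times3$ polynomial matrices in a division algebra, and the girth is obtained by comparing the degree of one determinant with the number of its zeros.
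\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{T}{he} girth of a low-density parity-check (LDPC) code determines how long the messages of an iterative decoder remain independent. It has therefore been a design criterion since the work of Gallager \cite{Gallager}, in particular for the quasi-cyclic (QC) codes that are lifted from protographs \cite{Thorpe}, \cite{Fossorier}. Park, Hong, No, and Shin \cite{Park} classified the subgraphs of a protograph that force short cycles in all of its circulant lifts, and they designed regular protographs for girth 12 and 14. By their classification, a fixed regular protograph supports only a bounded girth, so the protograph has to grow with the girth. The question behind such designs is how short a $(d_v,d_c)$-regular code of a given girth can be.

Let $N$ be the code length and write the girth as
\begin{equation}\label{eq:gamma}
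(2\gamma+o(1))\,\frac{\log N}{\log\big((d_v-1)(d_c-1)\big)},\qquad N\to\infty .
\end{equation}
Counting the nodes of a tree shows that $\gamma\le2$. Gallager \cite[Appendix C]{Gallager} constructed codes with $\gamma=1$, and the guarantee for progressive edge-growth codes \cite{Hu} has the same leading term. We call $\gamma=1$ \emph{Gallager's bound}.

For equal degrees, $\gamma=4/3$ is attained by the graphs of Lubotzky, Phillips, and Sarnak \cite{LPS}, Margulis \cite{Margulis}, and Morgenstern \cite{Morgenstern}; see also \cite{LUW}. Codes of positive rate are obtained from regular graphs by splitting or deleting nodes \cite{RV}, \cite{Pradhan}, \cite{FLSUW}, but this wastes part of the degree. The result is $\gamma\approx0.95$ for $(d_v,d_c)=(3,6)$, and it tends to $2/3$ when $d_v$ is fixed and $d_c$ grows. Biregular Ramanujan graphs have been constructed from unitary groups in three variables, both in division algebras \cite{BC}, \cite{BFGKMW} and in matrix algebras \cite{EFMP}. To our knowledge, no published bound gives $\gamma>1$ for $(3,6)$, or for a fixed $d_v\ge3$ and large $d_c$, even without the QC requirement.

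The same barrier appears in extremal combinatorics. A Tanner graph with column-weight $r$ and girth $2g$ is an $r$-uniform hypergraph of Berge girth $g$. Let $\ex_r(n,g)$ be the largest number of edges in such a hypergraph with $n$ vertices and girth at least $g$. For $r\ge3$, algebraic constructions are known for small girths \cite{LV}, \cite{HTT}, \cite{Parvatov}. For general $g$, the best lower bound known to us is the probabilistic bound $\Omega(n^{1+1/(g-2)}(\log n)^{1/(g-2)})$ of Shangguan and Tamo \cite{ST}.

In this paper, both bounds are exceeded. For every prime power $q$ with $d_v\le q+1$ and $d_c\le q^3+1$, we construct $(d_v,d_c)$-regular QC LDPC codes with girth at least
\begin{equation*}
\tfrac34\log_qN-O(1).
\end{equation*}
For example, a $(3,6)$-regular code of girth $g$ is obtained with length $O(2.52^{g})$, where Gallager's bound gives $O(10^{g/2})\approx O(3.16^{g})$. We also prove that $\ex_r(n,g)=\Omega(n^{1+9/(8g-9)})$.

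The construction follows the congruence-subgroup method of \cite{LPS}, \cite{Margulis}, and \cite{Morgenstern}. The use of unitary groups in a division algebra of degree three is taken from \cite{BC} and \cite{BFGKMW}, and the skew polynomial model of that algebra is the one used by Cartwright and Steger \cite{CS}. The gain comes from the following estimate. A cycle of length $2n$ yields a matrix $g\neq I$ that is congruent to $I$ modulo a polynomial $f$. The determinant of $g-I$ is divisible by $f^3$, it has degree at most $n$, and it cannot vanish in a division algebra. Hence $n\ge3\deg f$, while the graph has only about $q^{8\deg f}$ nodes.

The sections are arranged as follows. Section \ref{sec:prelim} defines the girth constant and explains how the weights of a QC LDPC code can be lowered. Section \ref{sec:tree} constructs an infinite cycle-free Tanner graph, and Section \ref{sec:finite} bounds the girth and the size of its finite quotients. Section \ref{sec:codes} constructs the codes and the hypergraphs and compares them with the known bounds. Section \ref{sec:conclusion} concludes the paper.

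\section{Girth of Regular QC LDPC Codes}\label{sec:prelim}

\subsection{QC LDPC Codes and the Girth Constant}

A bipartite graph is \emph{$(d_v,d_c)$-regular} if its variable nodes have degree $d_v$ and its check nodes have degree $d_c$. A \emph{protograph} is a finite bipartite graph, possibly with multiple edges. Given a lift size $z$ and a shift value $s_e\in\mathbb{Z}_z$ for each edge $e$, its \emph{lift} has nodes $(u,i)$, where $u$ is a node of the protograph and $i\in\mathbb{Z}_z$. An edge $e$ from a variable node $u$ to a check node $u'$ gives the $z$ edges from $(u,i)$ to $(u',i+s_e)$. A \emph{QC LDPC code} is a binary code whose Tanner graph is such a lift, and its length $N$ is the number of variable nodes.

All group actions below preserve the two sides of a graph. If a cyclic group $Z$ of order $z$ acts freely on the nodes of a graph $X$, then $X$ is a lift of the protograph $X/Z$ with lift size $z$. The shift values are read off after choosing one node in each orbit.

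\begin{definition}
A number $\gamma$ is an \emph{achievable girth constant} for $(d_v,d_c)$ if there are $(d_v,d_c)$-regular QC LDPC codes with $N\to\infty$ whose girth is at least \eqref{eq:gamma}.
\end{definition}

\subsection{Lowering the Column- and Row-Weights}

The next lemma is a form of node splitting \cite{RV}, \cite{Pradhan} that keeps the QC structure and needs no divisibility condition.

\begin{lemma}\label{lem:split}
Let $X$ be a $(D_v,D_c)$-regular bipartite graph with $E$ edges and girth at least $g\ge4$, and let a cyclic group $Z$ of order $z$ act freely on its nodes. If $2\le d_v\le D_v$ and $2\le d_c\le D_c$, then there is a $(d_v,d_c)$-regular QC LDPC code with lift size $z$, length $d_cE$, and girth at least $g$.
\end{lemma}
\begin{IEEEproof}
Regard $X$ as a lift of $X/Z$. Replace each edge of $X/Z$ by $d_vd_c$ copies having the same shift value. At each node, list the incident copies by running through the original incident edges $d_vd_c$ times in a fixed order. Cut the list into consecutive groups of size $d_v$ at a variable node and of size $d_c$ at a check node, and make each group a new node. No group contains two copies of one edge.

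The new protograph is $(d_v,d_c)$-regular. Its lift has $d_vd_cE$ edges and hence $d_cE$ variable nodes. The natural map from this lift to $X$ is injective on the edges at each node. Thus a cycle is mapped to a closed non-reversing walk of the same length, and such a walk contains a cycle of $X$.
\end{IEEEproof}

\section{A Cycle-Free Tanner Graph From Unitary Matrices}\label{sec:tree}

In this section, an infinite $(q+1,q^3+1)$-regular graph without cycles is constructed. It plays the role of the Bruhat--Tits tree in \cite{BC}, but the properties that we need will be proved directly.

\subsection{A Ring of Polynomial Matrices}

Fix a prime power $q$ and put $k=\F_{q^2}$, $K_0=\F_{q^3}$, and $K=\F_{q^6}$. For $a\in K$, write
\begin{equation*}
a^\sigma=a^{q^2},\qquad \bar a=a^{q^3},\qquad \Tr a=a+a^\sigma+a^{\sigma^2}.
\end{equation*}
The fixed fields of $\sigma$ and of the bar are $k$ and $K_0$, respectively, and $\sigma$ generates the Galois group of $K_0$ over $\F_q$.

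The form $\langle y,y'\rangle=\Tr(y\overline{y'})$ is a nondegenerate Hermitian form on the three-dimensional $k$-space $K$. A line $\alpha k$ is \emph{isotropic} if $\Tr(\alpha\bar\alpha)=0$. The field $K_0$ has $q^2-1$ nonzero elements of trace zero, and each of them equals $\alpha\bar\alpha$ for $q^3+1$ values of $\alpha$. Hence there are $q^3+1$ isotropic lines. A totally isotropic subspace has dimension at most one, so \emph{two isotropic lines are orthogonal if and only if they are equal}.

Let $t$ be an indeterminate. Identify $a\in K$ with the matrix $\operatorname{diag}(a,a^\sigma,a^{\sigma^2})$ and put
\begin{equation*}
\tau=\begin{bmatrix}0&1&0\\0&0&1\\t&0&0\end{bmatrix}.
\end{equation*}
Then $\tau a=a^\sigma\tau$, $\tau^3=tI$, and $\det\tau=t$. We write $1$ for $I$ and $t$ for $tI$. Every element of the ring $K[\tau]$ has a unique expression $P=\sum_ip_i\tau^i$ with $p_i\in K$. Define
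\begin{equation*}
A_n=\Big\{(1-t)^{-n}\sum_{i=0}^{3n}p_i\tau^i \;:\; p_i\in K\Big\},\qquad A=\bigcup_{n\ge0}A_n .
\end{equation*}
We have $A_0=K$, $A_n\subset A_{n+1}$, and $A_nA_{n'}\subset A_{n+n'}$, so $A$ is a ring. The \emph{degree} $\deg a$ of $a\in A$ is the least $n$ with $a\in A_n$.

Extend the bar to $K(t)$ by $\bar t=1/t$, and let $a^*$ denote the conjugate transpose of a matrix $a$. Then $\tau^*=\tau^{-1}$, and $p^*=\bar p$ for $p\in K$. Therefore
\begin{equation}\label{eq:star}
\Big((1-t)^{-n}\sum_ip_i\tau^i\Big)^*=(-1)^n(1-t)^{-n}\sum_i\tau^{3n-i}\bar p_i ,
\end{equation}
and $A_n^*=A_n$. It is convenient to have a variable that is fixed by the bar. Choose $\theta\in k\setminus\F_q$ and put
\begin{equation*}
s=\bar\theta+\frac{\theta-\bar\theta}{1-t},\qquad\text{so that}\qquad \bar s=s,\qquad t=\frac{s-\theta}{s-\bar\theta}.
\end{equation*}

\begin{lemma}\label{lem:ring}
The entries of a matrix in $A_n$ are polynomials in $K[s]$ of degree at most $n$. Every nonzero matrix in $A$ has a nonzero determinant.
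\end{lemma}
\begin{IEEEproof}
For $i\le3n$, the entries of $\tau^i$ are polynomials in $t$ of degree at most $n$. Both $1/(1-t)$ and $t/(1-t)$ are linear polynomials in $s$, which proves the first claim.

Write a nonzero $P\in K[\tau]$ as $P'\tau^j$, where $P'$ has a constant coefficient $p\ne0$. At $t=0$, the matrix $P'$ is upper triangular with diagonal entries $p,p^\sigma,p^{\sigma^2}$. Hence $\det P=t^j\det P'\ne0$.
\end{IEEEproof}

Next we define leading terms. Let $\rho_n$ be the map from $A_n$ to the ring of $k$-linear maps of $K$ given by
\begin{equation*}
\rho_n\Big((1-t)^{-n}\sum_ip_i\tau^i\Big):\ y\longmapsto\sum_ip_i\,y^{\sigma^i}.
\end{equation*}

\begin{lemma}\label{lem:lead}
Let $a\in A_n$ and $a'\in A_{n'}$, and let $\dagger$ denote the adjoint for $\langle\cdot,\cdot\rangle$. Then
\begin{equation*}
\rho_{n+n'}(aa')=\rho_n(a)\rho_{n'}(a'),\qquad \rho_n(a^*)=(-1)^n\rho_n(a)^\dagger .
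\end{equation*}
For $n\ge1$, we have $\rho_n(a)=0$ if and only if $a\in A_{n-1}$.
\end{lemma}
\begin{IEEEproof}
The substitution $\tau\mapsto\sigma$ is a ring homomorphism on $K[\tau]$, which gives the first identity. The adjoint of $p\sigma^i$ is $\sigma^{-i}\bar p$, so the second identity follows from \eqref{eq:star}. The maps $1,\sigma,\sigma^2$ are linearly independent over $K$. Hence the kernel of the substitution is $(1-t)K[\tau]$, which gives the last claim.
\end{IEEEproof}

\subsection{Unitary Matrices of Degree One}

Define
\begin{equation*}
\Gamma=\{g\in A: g^*g=1\},\qquad T=\Gamma\cap A_0,\qquad S=\{g\in\Gamma:\deg g=1\}.
\end{equation*}
The set $\Gamma$ is a group in which $\deg g^{-1}=\deg g$. The subgroup $T=\{a\in K:a\bar a=1\}$ has order $q^3+1$, and $TST=S$.

Let $g\in S$ and write $\rho(g)=\rho_1(g)$. Applying $\rho_2$ to $g^*g=1$ gives $\rho(g)^\dagger\rho(g)=0$. Thus the image of the nonzero map $\rho(g)$ is totally isotropic. It is therefore an isotropic line, which we denote by $\ell(g)$. This line depends only on the coset $gT$.

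\begin{lemma}\label{lem:same}
For $g,g'\in S$, we have $\deg(g^{-1}g')\le1$ if $\ell(g)=\ell(g')$, and $\deg(g^{-1}g')=2$ otherwise.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:lead}, $\rho_2(g^{-1}g')=-\rho(g)^\dagger\rho(g')$. This map is zero exactly when $\ell(g)$ and $\ell(g')$ are orthogonal, that is, when they are equal.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
For each isotropic line $\ell$, there are exactly $q$ cosets $gT\subset S$ with $\ell(g)=\ell$.
\end{lemma}
\begin{IEEEproof}
Fix $\alpha$ with $\ell=\alpha k$, and put $b=\alpha\bar\alpha\in K_0$, so that $b\ne0$ and $\Tr b=0$. Let
\begin{equation*}
w=(1-\tau)^{-1}=(1-t)^{-1}(1+\tau+\tau^2)\in A_1 .
\end{equation*}
Then $\rho_1(w)=\Tr$ and $w^*=1-w$. A $k$-linear map with image $\ell$ has the form $y\mapsto\alpha\Tr(\beta y)$ for a unique nonzero $\beta\in K$. By Lemma \ref{lem:lead}, the elements $g\in A_1$ for which $\rho_1(g)$ has image $\ell$ are therefore exactly
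\begin{equation}\label{eq:gen}
g=\alpha(w+u)\beta,\qquad u\in K,\quad\beta\in K\setminus\{0\},
\end{equation}
and $g$ determines $u$ and $\beta$.

Put $c=1/(\beta\bar\beta)$. The condition $g^*g=1$ reads $(1+\bar u-w)\,b\,(w+u)=c$. Multiplying on both sides by the invertible matrix $1-\tau$ gives the equivalent equation
\begin{equation*}
\big(\bar u-(1+\bar u^\sigma)\tau\big)\,b\,\big(1+u-u\tau\big)=c-(c+c^\sigma)\tau+c^\sigma\tau^2 .
\end{equation*}
The coefficients of $1$ and $\tau^2$ give $b\bar u(1+u)=c$ and $bu(1+\bar u)=c$. These two equations say that
\begin{equation*}
u\in K_0,\qquad c=bu(1+u).
\end{equation*}
The coefficient of $\tau$ then gives $bu^2+b^\sigma(1+u^\sigma)^2=c+c^\sigma$, which simplifies to
\begin{equation}\label{eq:u}
bu-(bu)^\sigma=b^\sigma .
\end{equation}

On $K_0$, the map $v\mapsto v-v^\sigma$ has kernel $\F_q$, and its image is the set of elements of trace zero. Hence \eqref{eq:u} has exactly $q$ solutions $u\in K_0$. Neither $u=0$ nor $u=-1$ is a solution, since $b\neq0$. So $c$ is a nonzero element of $K_0$, and the solutions $\beta$ of $\beta\bar\beta=1/c$ form one coset of $T$. Thus each $u$ gives one coset $gT$, and different values of $u$ give different cosets.
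\end{IEEEproof}

\subsection{The Infinite Tanner Graph}

Call two cosets $hT$ and $h'T$ in $\Gamma/T$ \emph{close} if $h^{-1}h'\in S$. This relation is symmetric and invariant under left multiplication by $\Gamma$. By Lemmas \ref{lem:same} and \ref{lem:count}, the cosets close to $T$ fall into $q^3+1$ classes of size $q$, and two different cosets among them are close exactly when they are in the same class.

Call a maximal set of pairwise close cosets a \emph{block}. It follows that every block has $q+1$ elements, that every coset lies in $q^3+1$ blocks, and that two close cosets lie in exactly one block.

\begin{definition}
The graph $\mathcal T$ has the cosets in $\Gamma/T$ as check nodes and the blocks as variable nodes. Each block is joined to the cosets it contains.
\end{definition}

The graph $\mathcal T$ is $(q+1,q^3+1)$-regular, and $\Gamma$ acts on it by left multiplication.

\begin{lemma}\label{lem:path}
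If a non-reversing walk of length $2n$ in $\mathcal T$ goes from $hT$ to $h'T$, then $\deg(h^{-1}h')=n$. In particular, $\mathcal T$ has no cycles.
\end{lemma}
\begin{IEEEproof}
Let the check nodes on the walk be $h_0T,\ldots,h_nT$, with $h_0=h$ and $h_n=h'$, and put $g_i=h_{i-1}^{-1}h_i\in S$. The cosets $h_{i-1}T$ and $h_{i+1}T$ lie in different blocks through $h_iT$, so they are neither equal nor close. Hence $\deg(g_ig_{i+1})=2$, that is, $\rho(g_i)\rho(g_{i+1})\ne0$.

A product of maps of rank one is nonzero when every product of two consecutive factors is nonzero. Therefore $\rho_n(h^{-1}h')=\rho(g_1)\cdots\rho(g_n)\ne0$, and the claim follows from Lemma \ref{lem:lead}.
\end{IEEEproof}

\begin{example}
For $q=2$, the field $K=\F_{64}$ has nine isotropic lines, and \eqref{eq:u} has two solutions for each of them. The resulting $18$ matrices \eqref{eq:gen} represent the check nodes at distance two from $T$ in a $(3,9)$-regular graph without cycles.
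\end{example}

\section{Construction of Finite Biregular Graphs With Large Girth}\label{sec:finite}

We now divide $\mathcal T$ by subgroups of $\Gamma$ that are defined by congruences.

\subsection{Congruence Subgroups}

For $g\in\Gamma$, both $g$ and $g^{-1}$ have entries in $K[s]$, so $\det g$ is a constant. Applying $\sigma$ to the coefficients of all entries of a matrix in $A$ has the same effect as conjugation by $\tau$, and thus $\det g\in k$. Since also $\det g\cdot\overline{\det g}=1$, the normal subgroup
\begin{equation*}
\Gamma_1=\{g\in\Gamma:\det g=1\}
\end{equation*}
has index at most $q+1$.

We use the following standard facts \cite{KMRT}, \cite{Taylor}. A cyclic algebra of degree three over $\F_{Q^2}$ is central simple, and hence isomorphic to the algebra of $3\times3$ matrices over $\F_{Q^2}$. An involution of this algebra that acts on $\F_{Q^2}$ by $y\mapsto y^Q$ is the adjoint for a nondegenerate Hermitian form. The unitary elements of reduced norm one then form the group $\SU_3(Q)$, whose order is
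\begin{equation*}
Q^3(Q^2-1)(Q^3+1)<Q^8 .
\end{equation*}
This group contains a cyclic subgroup of order $Q^2-Q+1$.

\begin{lemma}\label{lem:reduce}
Let $\varphi\in\F_q[s]$ be irreducible of degree $m$ coprime to $6$. Reduction of the entries modulo $\varphi$ is a homomorphism from $\Gamma_1$ into a group isomorphic to $\SU_3(q^m)$.
\end{lemma}
\begin{IEEEproof}
The polynomial $\varphi$ remains irreducible over $K$. Thus $K'=K[s]/(\varphi)$ is a cyclic cubic extension of $k'=k[s]/(\varphi)$, which is a field of order $q^{2m}$. Neither $\theta$ nor $\bar\theta$ is a root of $\varphi$, so $t$ and $1-t$ have nonzero residues in $k'$. The reduction of $A$ therefore lies in the cyclic algebra $K'\oplus K'\tau\oplus K'\tau^2$ over $k'$, whose reduced norm is the determinant of the given $3\times3$ matrices. The map $*$ induces an involution of this algebra. On $k'$, it fixes $\F_q[s]/(\varphi)$ and is nontrivial on $k$. The facts above now give the claim.
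\end{IEEEproof}

A second congruence is available at $t=0$. For $j\in\{0,1,2\}$, the rule $(1-t)^{-n}P\mapsto P\bmod\tau^j$ defines a ring homomorphism $A\to K[\tau]/(\tau^j)$, because $t=\tau^3$. If $g\in\Gamma_1$ and $p_0$ is the constant coefficient of $P$, then evaluating $\det g$ at $t=0$ gives $p_0p_0^\sigma p_0^{\sigma^2}=1$. So the image of $\Gamma_1$ has at most $\kappa_j$ elements, where
\begin{equation*}
\kappa_0=1,\qquad \kappa_1=q^4+q^2+1,\qquad \kappa_2=q^6(q^4+q^2+1).
\end{equation*}

\begin{definition}
A nonconstant polynomial $f\in\F_q[s]$ is \emph{admissible} if it is squarefree and the degrees of its irreducible factors are coprime to $6$. For such $f$ and $j\in\{0,1,2\}$, define
\begin{equation*}
\Gamma(f,j)=\{g\in\Gamma_1: g\equiv1 \bmod f \text{ and } g\equiv1\bmod\tau^j\}.
\end{equation*}
\end{definition}

This is a normal subgroup of $\Gamma$. If $\deg f=m$, then Lemma \ref{lem:reduce}, applied to each factor of $f$, gives
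\begin{equation}\label{eq:index}
[\Gamma:\Gamma(f,j)]\le(q+1)\,\kappa_j\,q^{8m}.
\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
Let $f$ be admissible of degree $m$. Every $g\in\Gamma(f,j)$ other than $1$ has $\deg g\ge3m+2j$.
\end{lemma}
\begin{IEEEproof}
Let $D(s)=\det(g-1)$. By Lemma \ref{lem:ring}, $D$ is a nonzero polynomial. The characteristic polynomial of a $3\times3$ matrix of determinant one gives
\begin{equation}\label{eq:D}
D=\tr g-\tr g^{-1}=\tr g-\overline{\tr g}.
\end{equation}
By Lemma \ref{lem:ring} again, the degree of $D$ in $s$ is at most $\deg g$.

All entries of $g-1$ are divisible by $f$, so $f^3$ divides $D$. Moreover, $g-1=(1-t)^{-n}P'\tau^j$ for some $n$ and some $P'\in K[\tau]$. Hence $D=t^j(1-t)^{-3n}\det P'$ vanishes to order at least $j$ at $t=0$, that is, at $s=\theta$. By \eqref{eq:D}, we have $\bar D=-D$, so $D$ also vanishes to order at least $j$ at $s=\bar\theta$. The polynomials $f$, $s-\theta$, and $s-\bar\theta$ are pairwise coprime. Thus $D$ has degree at least $3m+2j$.
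\end{IEEEproof}

\subsection{Girth and Size of the Quotient Graphs}

\begin{theorem}\label{thm:graph}
Let $q$ be a prime power, let $f$ be admissible of degree $m$, and let $j\in\{0,1,2\}$. Then $\Gamma(f,j)$ acts freely on the nodes of $\mathcal T$. The quotient $X(f,j)=\Gamma(f,j)\backslash\mathcal T$ is a $(q+1,q^3+1)$-regular graph with girth at least $6m+4j$ and with at most
\begin{equation*}
\frac{\kappa_j\,q^{8m}}{q^2-q+1}
\end{equation*}
check nodes.
\end{theorem}
\begin{IEEEproof}
Write $\Lambda=\Gamma(f,j)$. If $\lambda\in\Lambda$ fixes a check node or a variable node, then it maps some coset $hT$ to a coset that is equal or close to $hT$. The element $h^{-1}\lambda h\in\Lambda$ then has degree at most one, and Lemma \ref{lem:key} gives $\lambda=1$. So the action is free, and $\mathcal T\to X(f,j)$ is a covering map, which preserves the degrees.

A cycle of length $2n$ in $X(f,j)$, with $n\ge1$, lifts to a non-reversing walk from some $hT$ to $\lambda hT$ with $\lambda\in\Lambda$. By Lemma \ref{lem:path}, the element $h^{-1}\lambda h\in\Lambda$ has degree $n$. In particular it is not $1$, and Lemma \ref{lem:key} gives $n\ge3m+2j$.

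Finally, $\Lambda$ is normal and $\Lambda\cap T=\{1\}$. So the number of check nodes is $[\Gamma:\Lambda]/(q^3+1)$, and \eqref{eq:index} gives the stated bound.
\end{IEEEproof}

\section{Construction of Regular QC LDPC Codes and Their Girths}\label{sec:codes}

\subsection{Construction of the Codes}

Let $q$ be a prime power with $d_v\le q+1$ and $d_c\le q^3+1$, and let $m\ge5$ be coprime to $6$. A code is constructed in the following steps.
\begin{enumerate}
\item[1.] Choose an irreducible $\varphi\in\F_q[s]$ of degree $m$. Put $\Lambda_0=\Gamma(s,0)$ and $H=\SU_3(q^m)$, and let $\psi:\Lambda_0\to H$ be reduction modulo $\varphi$.
\item[2.] Take one copy of $\mathcal T$ for each element of $H$. Let $\widetilde X$ be the quotient of $\mathcal T\times H$ by the action $\lambda(v,h)=(\lambda v,\psi(\lambda)h)$ of $\Lambda_0$.
\item[3.] Choose a cyclic subgroup $Z$ of $H$ of order $q^{2m}-q^m+1$, and let it act on $\widetilde X$ by right multiplication in the second coordinate.
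\item[4.] Apply the splitting of Lemma \ref{lem:split} to the protograph $\widetilde X/Z$.
\end{enumerate}

\begin{theorem}\label{thm:code}
Let $2\le d_v\le q+1$ and $2\le d_c\le q^3+1$, where $q$ is a prime power. For every $m\ge5$ coprime to $6$, there is a $(d_v,d_c)$-regular QC LDPC code with lift size $q^{2m}-q^m+1$, length
\begin{equation*}
N\le d_c(q+1)\,q^{8(m+1)},
\end{equation*}
and girth at least $6(m+1)$. In particular, the girth is at least $\frac34\log_q\frac{N}{d_c(q+1)}$, and
\begin{equation}\label{eq:const}
\gamma_q(d_v,d_c)=\frac38\log_q\big((d_v-1)(d_c-1)\big)
\end{equation}
is an achievable girth constant.
\end{theorem}
\begin{IEEEproof}
The kernel of $\psi$ is $\Gamma(s\varphi,0)$. Hence $\widetilde X$ is a disjoint union of copies of $X(s\varphi,0)$, one for each orbit of $\psi(\Lambda_0)$ on $H$. By Theorem \ref{thm:graph}, $\widetilde X$ is $(q+1,q^3+1)$-regular and has girth at least $6(m+1)$.

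Since $\Lambda_0$ acts freely on $\mathcal T$, the group $H$ acts freely on $\widetilde X$, and the quotient is $X(s,0)$. By Theorem \ref{thm:graph}, this quotient has at most $(q+1)q^8$ edges. So $\widetilde X$ has at most $(q+1)q^8|H|\le(q+1)q^{8(m+1)}$ edges, and Lemma \ref{lem:split} gives the code. Its length is at least its lift size and thus tends to infinity with $m$. Comparison with \eqref{eq:gamma} gives \eqref{eq:const}.
\end{IEEEproof}

For fixed weights and fixed $q$, the lift size of these codes is $\Omega(N^{1/4})$.

\begin{example}
Let $(d_v,d_c)=(3,6)$ and $q=2$. For $g=6(m+1)$, Theorem \ref{thm:code} gives a QC LDPC code of design rate $1/2$, girth at least $g$, and length at most $18\cdot2^{4g/3}$. The girth constant is $\frac38\log_210=1.245\ldots$. The length is thus about the $0.803$-th power of the length $10^{g/2}$ given by Gallager's bound.
\end{example}

\subsection{Comparison With Gallager's Bound}

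Morgenstern \cite{Morgenstern} proved that, for every odd prime power $p$ and infinitely many $d$, there is a $(p+1)$-regular bipartite Cayley graph of $\mathrm{PGL}_2(p^d)$ with $n$ nodes and girth at least $\frac43\log_pn$. Its two sides are the cosets of $\mathrm{PSL}_2(p^d)$, and a cyclic subgroup of order $(p^d+1)/2$ in $\mathrm{PSL}_2(p^d)$ acts freely on it. By Lemma \ref{lem:split}, the constant
\begin{equation*}
\mu_p(d_v,d_c)=\frac23\log_p\big((d_v-1)(d_c-1)\big)
\end{equation*}
is therefore achievable whenever $d_v\le d_c\le p+1$. Table \ref{table:compare} compares $\mu_p$ with $\gamma_q$ for the least allowed $p$ and $q$.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\caption{Achievable Girth Constants, Rounded Down (Gallager's Bound Is 1)}
\label{table:compare}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$(d_v,d_c)$ & $(3,5)$ & $(3,6)$ & $(3,9)$ & $(3,27)$ & $(4,16)$ & $(4,28)$ & $(6,32)$\\
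\hline\hline
$\mu_p$, from \cite{Morgenstern} & 0.86 & 0.95 & 0.84 & 0.79 & 0.89 & 0.88 & 0.97\\
\hline
$\gamma_q$, Theorem \ref{thm:code} & 1.12 & 1.24 & 1.50 & 1.34 & 1.29 & 1.50 & 1.17\\
\hline
$q$ & 2 & 2 & 2 & 3 & 3 & 3 & 5\\
\hline
\end{tabular}
\end{table}

The constant $\mu_p$ exceeds one only when the two weights are fairly close. The next theorem shows that $\gamma_q$ covers all remaining pairs except three.

\begin{theorem}\label{thm:all}
Let $3\le d_v<d_c$, and let $q$ be the least prime power allowed in Theorem \ref{thm:code}.
\begin{enumerate}
\item For fixed $d_v$, we have $\gamma_q(d_v,d_c)\to9/8$ as $d_c\to\infty$.
\item If $(d_v,d_c)\notin\{(3,10),(4,7),(6,15)\}$, then a girth constant larger than $1$ is achievable.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $a=d_v-1$ and $b=d_c-1$. For fixed $a$ and large $b$, we have $b^{1/3}\le q\le2b^{1/3}$, and 1) follows from \eqref{eq:const}.

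For 2), let $p$ be the least odd prime power with $p\ge b$, and let $q_a$ be the least prime power with $q_a\ge a$. It suffices to show that
\begin{equation*}
ab>p^{3/2}\qquad\text{or}\qquad ab>q^{8/3},
\end{equation*}
because these inequalities mean $\mu_p>1$ and $\gamma_q>1$, respectively. For every integer $x\ge25$, there is a prime between $x$ and $6x/5$ \cite{Nagura}. Together with the values below $25$, this gives $p\le5b/4$ and $q_a\le6a/5$. It also shows that consecutive prime powers $3\le q'<q''$ satisfy $q''\le7q'/5$. Consider three cases.

(i) Suppose that $b\le a^2/2$. Then $p^{3/2}\le(5b/4)^{3/2}<\sqrt2\,b^{3/2}\le ab$.

(ii) Suppose that $q>q_a$. The prime power $q'$ preceding $q$ satisfies $q'\ge a$, and thus $q'^3<b$. If $q'\ge3$, then $q^{8/3}\le(7q'/5)^{8/3}<2q'^3<ab$. If $q'=2$, then $a=2$, $q=3$, and $b\ge9$. Since $3^{8/3}<19$, only $(a,b)=(2,9)$ is left.

(iii) Suppose that $q=q_a$ and $b>a^2/2$. If $a\ge35$, then $q^{8/3}\le(6a/5)^{8/3}<a^3/2<ab$. For $a\le34$, the pairs with $a^2/2<b\le q_a^{8/3}/a$ are as follows.
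\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$a$ & 2 & 3 & 4 & 5 & 6 & 7 & 10 & 12 & 14 & 20\\
\hline
$b$ & 3 & 5, 6 & 9, 10 & 13, 14 & 19--29 & 25 & 51--59 & 73--77 & 99--116 & 201--213\\
\hline
\end{tabular}
\end{center}
All of them satisfy $ab>p^{3/2}$, except $(3,6)$ and $(5,14)$.

The three pairs $(a,b)$ that remain correspond to the excluded weights.
\end{IEEEproof}

\subsection{Fixed Girth and Large Row-Weight}

So far the weights were fixed and the girth grew. Theorem \ref{thm:graph} is uniform in $q$, so it also applies when the girth and the column-weight are fixed. We state the result for hypergraphs, whose vertices are the check nodes and whose edges are the variable nodes. A \emph{Berge cycle} of length $i$ is a cycle of length $2i$ in the incidence graph, and the girth of a hypergraph is the length of its shortest Berge cycle. Parvatov \cite{Parvatov} also derives hypergraphs of fixed uniformity from incidence graphs of large degree, namely from generalized polygons, for girth 6 and 8.

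\begin{theorem}\label{thm:hyper}
For all $r\ge3$ and $g\ge5$, there is a constant $c>0$ such that, for all sufficiently large $n$,
\begin{equation*}
\ex_r(n,g)\ge c\,n^{1+3/\nu}\ge c\,n^{1+9/(8g-9)},
\end{equation*}
where $3\nu$ equals $8g-9$, $8g-11$, or $8g-13$ for $g\equiv0$, $1$, or $2\pmod3$, respectively.
\end{theorem}
\begin{IEEEproof}
Write $g=3m+2j$ with $m\ge1$ and $j\in\{0,1,2\}$. Then $\nu$ equals $8m-3$, $8m+1$, or $8m+7$ for $j=0$, $1$, or $2$, respectively. Let $q$ be the largest power of two with $4q^\nu\le n$. For large $n$, we have $q\ge m$, so we may take for $f$ a product of $m$ distinct monic linear polynomials over $\F_q$.

By Theorem \ref{thm:graph}, the graph $X(f,j)$ has girth at least $2g$ and at most $4q^{\nu+1}\le nq$ check nodes. Take a disjoint union of copies of it whose number $M$ of check nodes satisfies $nq/2\le M\le nq$. This union has $M(q^2-q+1)$ variable nodes.

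Choose a uniformly random set $V$ of $\lfloor M/q\rfloor\le n$ check nodes. A variable node has $q+1$ neighbors, and $M/q^2\to\infty$. Hence the probability that exactly $r$ of its neighbors lie in $V$ tends to the Poisson probability $e^{-1}/r!$ as $n\to\infty$. So, for some choice of $V$, at least $c_1nq^3$ variable nodes have exactly $r$ neighbors in $V$, where $c_1>0$ depends only on $r$.

These sets of $r$ neighbors are distinct, because there are no cycles of length four. They form an $r$-uniform hypergraph on $V$ whose incidence graph is a subgraph of the union, and which therefore has girth at least $g$. Adding isolated vertices and using $q>\frac12(n/4)^{1/\nu}$ completes the proof.
\end{IEEEproof}

We have $9/(8g-9)>1/(g-2)$ exactly when $g\ge10$. Thus, for every $r\ge3$ and every $g\ge10$, Theorem \ref{thm:hyper} exceeds the bound of \cite{ST} by a power of $n$. In terms of codes, a parity-check matrix with column-weight $r$, large average row-weight $d_c$, and girth at least $2g$ needs only $O(d_c^{\,8g/9-1})$ rows, whereas the probabilistic method gives $d_c^{\,g-2}$ rows up to a logarithmic factor.

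\section{Conclusions}\label{sec:conclusion}

Regular QC LDPC codes with girth at least $\frac34\log_qN-O(1)$ were constructed for all weights $d_v\le q+1$ and $d_c\le q^3+1$. They exceed Gallager's bound by a constant factor for $(3,6)$-regular codes, and for every fixed column-weight when the row-weight is large. Together with Morgenstern's graphs, they exceed it for all pairs $3\le d_v<d_c$ other than $(3,10)$, $(4,7)$, and $(6,15)$. The same graphs improve the probabilistic exponent for uniform hypergraphs of every girth at least ten.

The results are asymptotic. No claim is made about short lengths or about the minimum distance of the codes. The three exceptional pairs remain open here, as does the gap between the constants obtained and the upper bound $\gamma\le2$.

\begin{thebibliography}{99}

\bibitem{Gallager} R. G. Gallager, \emph{Low-Density Parity-Check Codes}. Cambridge, MA: MIT Press, 1963.

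\bibitem{Thorpe} J. Thorpe, ``Low-density parity-check (LDPC) codes constructed from protographs,'' IPN Progress Report 42-154, JPL, 2003.

\bibitem{Fossorier} M. P. C. Fossorier, ``Quasi-cyclic low-density parity-check codes from circulant permutation matrices,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 8, pp. 1788--1793, 2004.

\bibitem{Park} H. Park, S. Hong, J.-S. No, and D.-J. Shin, ``Design of multiple-edge protographs for QC LDPC codes avoiding short inevitable cycles,'' arXiv:1210.3906, 2012.

\bibitem{Hu} X.-Y. Hu, E. Eleftheriou, and D. M. Arnold, ``Regular and irregular progressive edge-growth Tanner graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 1, pp. 386--398, 2005.

\bibitem{LPS} A. Lubotzky, R. Phillips, and P. Sarnak, ``Ramanujan graphs,'' \emph{Combinatorica}, vol. 8, pp. 261--277, 1988.

\bibitem{Margulis} G. A. Margulis, ``Explicit group-theoretic constructions of combinatorial schemes and their applications in the construction of expanders and concentrators,'' \emph{Probl. Inf. Transm.}, vol. 24, pp. 39--46, 1988.

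\bibitem{Morgenstern} M. Morgenstern, ``Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$,'' \emph{J. Combin. Theory Ser. B}, vol. 62, pp. 44--62, 1994.

\bibitem{LUW} F. Lazebnik, V. A. Ustimenko, and A. J. Woldar, ``A new series of dense graphs of high girth,'' \emph{Bull. Amer. Math. Soc.}, vol. 32, pp. 73--79, 1995.

\bibitem{RV} J. Rosenthal and P. O. Vontobel, ``Constructions of LDPC codes using Ramanujan graphs and ideas from Margulis,'' in \emph{Proc. 38th Allerton Conf.}, 2000, pp. 248--257.

\bibitem{Pradhan} A. K. Pradhan, A. Thangaraj, and A. Subramanian, ``Construction of near-capacity protograph LDPC code sequences with block-error thresholds,'' \emph{IEEE Trans. Commun.}, vol. 64, no. 1, pp. 27--37, 2016.

\bibitem{FLSUW} Z. F\"uredi, F. Lazebnik, \'A. Seress, V. A. Ustimenko, and A. J. Woldar, ``Graphs of prescribed girth and bi-degree,'' \emph{J. Combin. Theory Ser. B}, vol. 64, pp. 228--239, 1995.

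\bibitem{BC} C. Ballantine and D. Ciubotaru, ``Ramanujan bigraphs associated with $SU(3)$ over a $p$-adic field,'' \emph{Proc. Amer. Math. Soc.}, vol. 139, pp. 1939--1953, 2011.

\bibitem{BFGKMW} C. Ballantine, B. Feigon, R. Ganapathy, J. Kool, K. Maurischat, and A. Wooding, ``Explicit construction of Ramanujan bigraphs,'' in \emph{Women in Numbers Europe}. Cham: Springer, 2015.

\bibitem{EFMP} S. Evra, B. Feigon, K. Maurischat, and O. Parzanchevski, ``Ramanujan bigraphs,'' arXiv preprint, 2023.

\bibitem{LV} F. Lazebnik and J. Verstra\"ete, ``On hypergraphs of girth five,'' \emph{Electron. J. Combin.}, vol. 10, R25, 2003.

\bibitem{HTT} K. Haymaker, M. Tait, and C. Timmons, ``Hypergraphs of girth 5 and 6 and coding theory,'' arXiv:2404.01839, 2024.

\bibitem{Parvatov} N. Parvatov, ``Uniform hypergraphs of girth 6 and 8 from generalized polygons,'' arXiv:2601.06374, 2026.

\bibitem{ST} C. Shangguan and I. Tamo, ``Sparse hypergraphs with applications to coding theory,'' \emph{SIAM J. Discrete Math.}, vol. 34, pp. 1493--1504, 2020.

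\bibitem{CS} D. I. Cartwright and T. Steger, ``A family of $\tilde A_n$-groups,'' \emph{Israel J. Math.}, vol. 103, pp. 125--140, 1998.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol, \emph{The Book of Involutions}. Providence, RI: Amer. Math. Soc., 1998.

\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}. Berlin: Heldermann, 1992.

\bibitem{Nagura} J. Nagura, ``On the interval containing at least one prime number,'' \emph{Proc. Japan Acad.}, vol. 28, pp. 177--181, 1952.

\end{thebibliography}

\end{document}
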